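# Exact aging of the chirality and the spin in a modulated three-dimensional Heisenberg spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heat-bath dynamics after a quench is analyzed rigorously for a nearest-neighbor Heisenberg spin glass on the simple cubic lattice. The couplings have independent random signs and a deterministic hierarchical pattern of strengths. In the isotropic case there is a chiral-glass transition at $T_{\rm CG}=2/\ln2$. Below it, in the infinite system, the chirality autocorrelation has a plateau equal to the equilibrium Edwards-Anderson parameter and superages forever, with an explicit scaling function. The spin autocorrelation decays uniformly in the waiting time. In the anisotropic case the spin acquires the aging function of the chirality.

---

A spin glass quenched to low temperature ages: its autocorrelation over a time $t$ depends on the waiting time $t_w$. One expects a plateau at the Edwards-Anderson parameter for $t\ll t_w$ and a decay to zero for $t\gg t_w$ [1]. Heisenberg spin glasses have two candidate order parameters, the spin and the chirality [2].

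From simulations of the three-dimensional Gaussian model, Kawamura [3] reported a chiral-glass transition at finite temperature. Below it the aging of the spin was interrupted, while the chirality kept a plateau and superaged, that is, relaxed more slowly than $t/t_w$ scaling allows. Weak random anisotropy passed this behavior on to the spin.

The interrupted aging was later traced to global rotations of a small sample [4,5]. In larger samples both quantities age [5], and equilibrium simulations still disagree on whether the two transitions coincide [6,7]. Rigorous results on hierarchical structures include aging in trap models [8] and static Ising order on the Migdal-Kadanoff lattice [9]. We know of no spin model for which the dynamical picture of [3] has been shown to survive the thermodynamic limit.

Here that picture is proved for one model, with the Hamiltonian, observables and heat-bath rule of [3]. The transition temperature and the aging function are obtained exactly. The latter has the activated form proposed by Fisher and Huse [10], and the mechanism is a hierarchy of barriers in the spirit of [11].

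The result does not settle the homogeneous Gaussian model. The strengths used here are designed, many vanish, and they are unbounded, although all their moments are finite. The random signs frustrate the model locally, but its large-scale backbone is a tree. Times are averaged over bins of ratio two.

The Hamiltonian, for unit vectors on the simple cubic lattice, is

$$
{\cal H}=-\sum_{\langle ij\rangle}\left(J_{ij}\,{\bf S}_i\cdot{\bf S}_j+{\bf S}_i\cdot D_{ij}{\bf S}_j\right),\qquad J_{ij}=\pm s_{ij},
\tag{1}
$$

with independent fair signs. To define the strengths $s_{ij}$, group the sites into $4\times4\times4$ cells and put $\ell_k=5^k$, $L_k=2^{\ell_k}$.

A *$k$-block* is a cube $[0,L_k)^3$ of cells. It carries a tree of cells, its *comb*, rooted at $(1,1,1)$. For $k=1$ the comb is a fixed path through all of $[1,L_1)^3$. For $k\ge2$ let $P=L_{k-1}$. The *children* of the block are the $(k-1)$-blocks $P(a,b,c)+[0,P)^3$ inside it with $a,b\ge1$ and $Pc\ge2^{-k}L_k$. Its comb consists of:

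- a stem from the root through $(P,1,1)$ and $(P,P,1)$, continuing up the line $(P,P,\cdot)$;
- the lines $(P,\cdot,Pc)$ and $(\cdot,Pb,Pc)$ along the edges of the children;
- for each child, the cell $P(a,b,c)+(1,1,0)$, which joins the line $(\cdot,Pb,Pc)$ to the child's root.

The sample is a $k_*$-block with $N$ sites and free boundaries, and $k_*\to\infty$ is taken first. The fraction of sites lying in $k$-blocks tends to one as $k$ grows.

The first $k^2+1$ cells of a comb form its *latch*, for which $M=k^2$. The rest is cut into connected *wire* pieces of $M+1$ to $6M+6$ cells, with $M=\ell_k^2$. This can be done by repeatedly removing a minimal subtree of more than $M$ cells.

Now scale the whole tree by 4 and shift it by $(r,r,r)$, for $r=0,1,2$. The three copies are disjoint. Each piece thereby gives three *strands*, and adjacent pieces are joined by a *link* of three bonds.

On $M$ edges of each piece we add three *rungs*. For an edge along $x$ they lie in the plane $x\equiv3 \pmod 4$, which the strands cross at $(y,z)=(0,0),(1,1),(2,2)$. Strand 0 is extended by the sites $(0,1),(0,2)$. Rung spins at $(1,0)$, $(2,1)$ and $(1,2)$ are coupled to $\{(0,0),(1,1)\}$, $\{(1,1),(2,2)\}$ and $\{(0,2),(2,2)\}$, respectively. Other directions follow by cyclic permutation. A piece with its rungs is a *triad*, and it has $n=O(M)$ spins.

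The nonzero strengths in generation $k$, with $\ell=\ell_k$, are

| | strand bonds $\Gamma$ | rung bonds $B$ | link bonds $K$ |
|---|---|---|---|
| wire | $\ell^{16}$ | $\ell^5$ | $\ell$ (between wires) |
| latch | $2^{-k}\Delta_k^2$ | $\Delta_k/(\Delta_0M)$ | $k$ (both links) |

Here $\Delta_0=3\sqrt2\,(1-\cos\frac\pi{12})$ and $\Delta_k=\Omega^{k+\alpha}$, with $\Omega=5^{20}$. All children of a $(k+1)$-block share the same $\alpha$. As that block runs through the children of its own parent, $\alpha$ runs through equally spaced values filling $[0,1)$. In the top two generations $\alpha=0$. Bonds of generation $k$ have density $O(L_{k-1}^{-2})$, so all moments of $s_{ij}$ are bounded uniformly in $k_*$.

On bonds with $s_{ij}>0$, the $D_{ij}$ are independent and uniform in a ball of symmetric traceless matrices. Its radius is $D$ in generation 1 and $De^{-L_k}$ in generation $k\ge2$. Elsewhere $D_{ij}=0$.

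The chirality is $\chi_{i\mu}={\bf S}_{i+\hat e_\mu}\cdot({\bf S}_i\times{\bf S}_{i-\hat e_\mu})$. The spins start independent and uniform. One sweep at temperature $T=1/\beta$ resamples the even and then the odd sublattice by the heat-bath rule. With $\mathbb E$ the average over the dynamics and $[\cdots]$ that over disorder,

$$
C_s=\frac1N\sum_i[\mathbb E\,{\bf S}_i(t_w)\cdot{\bf S}_i(t_w+t)],\qquad
C_\chi=\frac1{3N}\sum_{i,\mu}[\mathbb E\,\chi_{i\mu}(t_w)\chi_{i\mu}(t_w+t)].
\tag{2}
$$

Let $A_k$ be the set of sites in the cells $[1,L_k)^3$ of a $k$-block, without that block's latch. It is coupled to the outside only through three latch spins. Fix these to an orthonormal frame. The equilibrium parameters $q_s$ and $q_\chi$ are the limits, as $k\to\infty$, of the site and disorder averages of $|\langle{\bf S}_i\rangle_{A_k}|^2$ and $\langle\chi_{i\mu}\rangle_{A_k}^2$.

The aging function is

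$$
\Phi(u,v)=\prod_{k\ge1}\Big(1-\big|[x,y]\cap[k,k+1]\big|\Big),\qquad x=\log_\Omega(T\ln u),\quad y=\log_\Omega(T\ln v),
\tag{3}
$$

with $\Phi=1$ if $v\le u$. We say that $C$ *ages with plateau $q$* if

$$
\lim_{u,v\to\infty}\ \limsup_{k_*\to\infty}\ \frac1{uv}\sum_{u\le t_w<2u}\ \sum_{v\le t<2v}\big|C-q\,\Phi(u,v)\big|=0 .
\tag{4}
$$

We say that its aging is *interrupted* if

$$
\lim_{v\to\infty}\ \sup_{t_w}\ \limsup_{k_*\to\infty}\ \frac1v\sum_{v\le t<2v}|C|=0 .
\tag{5}
$$

The isotropic case comes first.

**Theorem 1.** *Let $D=0$ and $T_{\rm CG}=2/\ln2$. At every $T>0$, $q_s=0$ and the aging of $C_s$ is interrupted. For $T>T_{\rm CG}$ the same holds for the chirality. For $T<T_{\rm CG}$, $C_\chi$ ages with plateau $q_\chi>0$.*

Up to a periodic dependence on $x$, $\Phi$ is a function of $\ln v/\ln u$. It tends to one when this ratio does, and it vanishes when the ratio exceeds $\Omega^2$. Thus $C_\chi$ stays on its plateau for every fixed $t/t_w$, however large, and yet eventually decays to zero. This is asymptotic superaging, of the logarithmic kind allowed by the constraints of [12].

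The lemmas below hold for every $D\ge0$. Constants $c,C$ may depend on $T$, $D$ and a small fixed $\varepsilon$. Terms $o(1)$ vanish as the generation grows, uniformly in $k_*$ and the $D_{ij}$.

The three copies of the tree have no loops, so a gauge transformation makes all strand and link bonds ferromagnetic. It leaves (2) and the law of the $D_{ij}$ unchanged. A rung spin $\bf c$ between strand spins $\bf a,b$ then has energy $-B\,{\bf c}\cdot({\bf a}+\xi{\bf b})$, with independent fair signs $\xi$.

For each pair of strands let $p$ be the fraction of rungs with $\xi=1$. A triad is *regular* if all three fractions satisfy $|p-\frac12|\le M^{-1/4}$. By Hoeffding's inequality this fails with probability at most $6e^{-2\sqrt M}$.

A *triple* $\sigma$ is a matrix whose columns are one spin from each strand. A configuration is *straight* if the spins of each strand are parallel. Let $E$ be the internal exchange energy of a triad, measured from its minimum over straight configurations. A straight configuration with optimal rung spins has $E=BM\,e(\sigma)$, where

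$$
e(\sigma)={\rm const}-\sum_{\rm pairs}\big(p\,|{\bf a}+{\bf b}|+(1-p)\,|{\bf a}-{\bf b}|\big),\qquad\min e=0 .
$$

This function is uniformly convex in the three scalar products. For $p=\frac12$ it favors orthogonal spins, as competing couplings are known to do [13].

**Lemma 1.** *Put $\varrho=1+Cn(BM)^2/\Gamma$.*

*(a) Let $\theta_b$ be the angles across the strand bonds. For any triple $\sigma$, with ${\bf h}={\bf a}+\xi{\bf b}$ evaluated on $\sigma$,*
$$E\ge BM\,e(\sigma)+\tfrac\Gamma2\sum_b(1-\cos\theta_b)+B\sum_{\rm rungs}(|{\bf h}|-{\bf c}\cdot{\bf h})-\varrho .$$

*(b) For any signs, single-spin changes lead from any configuration to a straight one with $E=0$, never exceeding the initial energy by more than $C\varrho$. Any two straight configurations with $E=0$ are connected in this way below the level $\Delta_0BM+C\varrho$.*

*(c) If all $p=\frac12$, then $e\ge\Delta_0$ on coplanar triples, and the only noncoplanar critical points of $e$ are the orthonormal frames.*

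*Proof.* Straightening the strands to $\sigma$ changes the rung energy by at most $6BM\sum\theta_b$. Together with $1-\cos\theta\ge2\theta^2/\pi^2$, this gives (a).

For (b), close the angles $\theta_b$ one at a time by rigidly rotating the part of the strand beyond $b$. Closing by $\zeta$ raises $E$ by at most $6BM\zeta-2\Gamma\zeta^2/\pi^2\le C(BM)^2/\Gamma$. Next move the Gram matrix $\sigma^T\sigma$ linearly to the minimizer, keeping the rung spins optimal. Polar decomposition lifts this to a path of triples, and $e$ decreases along it by convexity. Small single-spin steps approximate all these motions.

The minimizing triples form one $O(3)$ orbit. A coplanar triple is fixed by a reflection, so by convexity it remains to find a coplanar triple with $e\le\Delta_0$.

Write the three angles between strands as $\frac\pi2+\psi_r$. They fill the tetrahedron $\pm\psi_1\pm\psi_2\pm\psi_3\le\frac\pi2$, with an even number of minus signs. Its boundary consists of the coplanar triples. Pair $r$ contributes to $e$ the term
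$$-\sqrt2\,\cos\tfrac{\psi_r-\varphi_r}2\Big/\cos\tfrac{\varphi_r}2 ,$$
where $\varphi_r\in[-\frac\pi2,\frac\pi2]$ is determined by $p$ and vanishes at $p=\frac12$.

If $\varphi$ is not interior to the tetrahedron, the minimizer is coplanar. Otherwise let $\varphi_*=\max|\varphi_r|$. Some face has slack $s\le\frac\pi2-\varphi_*$, and moving each angle by $s/3$ reaches the nearest face. The cost is at most
$$\frac{3\sqrt2\,(1-\cos\frac s6)}{\cos(\varphi_*/2)}\le\Delta_0\,\frac{1-2\varphi_*/\pi}{\cos(\varphi_*/2)}\le\Delta_0 .$$

For (c), Jensen's inequality on each face gives $e\ge\Delta_0$. The map $\sigma\mapsto\sigma^T\sigma$ is a submersion at noncoplanar triples, so convexity excludes other critical points. ∎

Let $w$ be the total strength of the links and anisotropies acting on a triad, and put $z=\varrho+w+n\ln(n\Gamma)$. Then $z=O(\ell^3)$ for a wire and $z=O(k^22^k)$ for a latch.

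Divide the sphere into equal-area patches of diameter $O(1/n\Gamma)$, and call products of patches *boxes*. There are $e^{O(z)}$ boxes, and $E$ varies by $O(1)$ on each. Bounding the partition function below by one box gives, for any boundary condition,

$$
{\rm Prob}(E>h)\le e^{-\beta h+Cz}.
\tag{6}
$$

Take $h=\ell^4$ for a wire and $h=\Delta_k/k$ for a latch. By Lemma 1(a), when $E\le h$ all triples of a regular triad are within $o(1)$ of one orthonormal frame, and its rung spins are within $o(1)$ of optimal. We then call the triad *rigid*.

Let $\langle g\rangle_i$ be the heat-bath average over ${\bf S}_i$, and define ${\cal E}_A(g)=\sum_{i\in A}\langle(g-\langle g\rangle_i)^2\rangle$.

**Lemma 2.** *Consider a latch with $\Delta=\Delta_k$. For any signs and any boundary condition,*

$$
{\rm Var}(g)\le e^{\beta\Delta+Cz}\,{\cal E}(g),\qquad
\langle g^2\,1_{E>\varepsilon\Delta}\rangle\le e^{Cz}\big({\cal E}(g)+e^{-\beta\varepsilon\Delta}\langle g^2\rangle\big).
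\tag{7}
$$

*Suppose the latch is regular, $k$ is large, and initially $E\le\varepsilon\Delta$. Whatever the other spins do, its triples keep the sign of their determinant, and $|\det\sigma|\ge c$, for $t$ sweeps with probability at least $1-te^{-\beta(1-4\varepsilon)\Delta}$.*

*Proof.* For (7) we use the path method of [14]. Let $\pi(b)$ be the Gibbs weight of a box and $g_b$ the uniform average of $g$ on it. If $b,b'$ differ only in coordinate $i$, then $\langle g\rangle_i$ has the same uniform average on both. Hence
$$|g_b-g_{b'}|^2\le e^{Cz}{\cal E}(g)/\min(\pi(b),\pi(b')).$$
By the Efron-Stein inequality, the variance of $g$ within $b$ is at most $e^{Cz}{\cal E}(g)/\pi(b)$.

Suppose $b$ is joined to $b_*$ by a chain of boxes with weights at least $\pi(b)e^{-\beta h-Cz}$. After erasing loops the chain has length $e^{O(z)}$, so
$$\langle1_b\,(g-g_{b_*})^2\rangle\le e^{\beta h+Cz}{\cal E}(g).$$
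Lemma 1(b) provides such chains to one fixed box, with $h=\Delta$. It also provides them with $h=0$, to a box $b_*(b)$ containing a configuration of zero energy. If $b$ meets $\{E>\varepsilon\Delta\}$, then $\pi(b)/\pi(b_*)\le e^{-\beta\varepsilon\Delta+Cz}$. Summing over $b$ gives both inequalities.

For the last statement, let $d_i$ be the decrease of $E$ when spin $i$ is aligned with its internal field. We claim that

$$
\sum_id_i\ge\gamma:=2^{k/2}\qquad\text{whenever }\varepsilon\Delta\le E\le(1-\varepsilon)\Delta .
\tag{8}
$$

Suppose not. Then every spin feels an internal torque $O(\sqrt{\Gamma\gamma})=o(\Delta/n)$. By Lemma 1(a) the strands are straight up to $o(1)$, and $e(\sigma)\le(1-\varepsilon/2)\Delta_0$. So $\sigma$ is uniformly noncoplanar, the rung fields are at least $cB$, and the rung spins are optimal up to $o(1)$.

Summing torques beyond a strand bond gives $\Gamma\sin\theta_b=O(\Delta)$. The strands therefore carry energy $O(\varrho)=o(\Delta)$, and $e(\sigma)\ge\varepsilon\Delta_0/2$. By Lemma 1(c) and compactness, the rungs exert a torque at least $c\Delta$ on some strand. But this torque is the sum of the torques on its spins, which is $o(\Delta)$. This proves (8).

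Let $U_j$ be the sum of the $d_i$ just after half-sweep $j$, over the spins just updated. Without links and anisotropy these $d_i$ would be independent truncated exponentials of rate $\beta$. Hence, given the past and for fixed $\theta<1$,
$$\mathbb E\,e^{\theta\beta U_j}\le(1-\theta)^{-n}e^{2\beta w}=e^{O(k^2)}.$$
While (8) applies, the next half-sweep changes $E$ by at most $U_{j+1}-(\gamma-U_j)^+$. A crossing of the range in (8) between half-sweeps $j_0$ and $j_1$ thus requires
$$U_{j_1}+\sum_{j_0<j<j_1}\big[U_j-(\gamma-U_j)^+\big]\ge(1-2\varepsilon)\Delta .$$

Take $\theta=1-\varepsilon$ and split at $U_j=\gamma/4$. Each bracket has conditional exponential moment, at parameter $\theta\beta$, at most
$$e^{-\theta\beta\gamma/2}+e^{-\varepsilon\beta\gamma/8+O(k^2)}\le\tfrac12 .$$
Markov's inequality, summed over $j_1$ and over $j_0\le2t$, gives the stated probability.

Without a crossing, the strands stay nearly straight and $|\det\sigma|\ge c$. Each half-sweep leaves some spin of every strand fixed, so the determinant cannot change sign. ∎

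Write $\tau(A)$ for the best constant in ${\rm Var}_A(g)\le\tau\,{\cal E}_A(g)$, uniformly over boundary conditions.

**Lemma 3.** *For any signs, $\ln\tau(A_k)\le(1+o(1))\beta\Delta_{k-1}$, where $\Delta_{k-1}$ is the common value for the children of the block.*

*Proof.* We use the cut-width argument of [15]. Treat each latch as one unit and every other spin as one unit. Order the triads by listing a centroid of their tree first, and then the remaining components one by one, recursively.

There are at most $L_k^3$ triads, each with $O(\ell^2)$ links. So any initial segment of this order is left by $O(\ell^3)$ links. Including one partly listed wire, the bonds leaving an initial segment of units have total strength $W=O(\ell_k^{18})$.

Take two independent Gibbs configurations and turn one into the other, unit by unit. Each intermediate configuration has density at most $e^{4\beta W}$ with respect to the Gibbs measure. Telescoping and the Cauchy-Schwarz inequality give
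$${\rm Var}(g)\le2|A_k|\,e^{4\beta W}\sum_{\rm units}\langle{\rm Var}_{\rm unit}(g)\rangle .$$
Now apply (7) to the latches, and use $\ell_k^{18}=o(\Omega^{k-1})$. ∎

We turn to the equilibrium response of a block. Let $O$ be odd under global spin reversal, with $|O|\le1$, and supported in the cells $[1,L_{k-1})^3$ of one child. Let $G_O(\sigma)$ be its expectation in $A_k$ with boundary triple $\sigma$. Put $m_O^{(k)}=G_O(I)$, where $I$ is the identity frame.

**Lemma 4.**

*(a) If the wire next to the latch is regular, there is a function $F_k$, independent of $O$ and with $|F_k|\le1$, such that $G_O=m_O^{(k)}F_k+o(1)$ uniformly. Moreover, for every $c>0$, $F_k(\sigma)={\rm sgn}\det\sigma+o(1)$ uniformly on $|\det\sigma|\ge c$.*

*(b) $\sup_\sigma|G_O|\to0$ in probability if $T>T_{\rm CG}$. For $D=0$ and $O$ a spin component, this holds at every $T$.*

*(c) If $T<T_{\rm CG}$, then $m_O^{(k)}$ converges almost surely along the successive blocks containing $O$, to a limit $m_O$. Moreover $q_\chi>0$.*

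*Proof.* We first show that orientation is forgotten along the stem. Its wires below the children form an unbranched chain with $r\ge c\,2^{-k}L_k/\ell^2$ links. Their anisotropy changes weights by a factor $1+O(L_ke^{-L_k})$ and may be dropped.

Condition on the configuration of each of these wires modulo $O(3)$. The relative orientation $R$ across link $j$ has a Haar density $f_j(R)\propto\exp(\beta K\,{\rm tr}\,R\sigma'\sigma^T)$, where $\sigma,\sigma'$ are the triples at its ends. The weight of the chain, as a function of the relative orientation of its two ends, is proportional to $f_1*\cdots*f_r$.

Each $f_j$ lies between $e^{-6\beta\ell}$ and $e^{6\beta\ell}$. It also exceeds a positive constant on a ball of radius $1/\ell$ around its maximum.

Averaging over such a ball is, up to a translation, convolution with a class function. On functions with mean zero on each component of $O(3)$ it has norm at most $1-c\ell^{-2}$. Indeed, the normalized character of angular momentum $l\ge1$ satisfies
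$$\Big|\sum_{|m|\le l}e^{im\theta}\Big|\Big/(2l+1)\le1-\tfrac23\big(1-\cos\tfrac\theta2\big).$$
The ball has mass of order $\ell^{-3}$, so convolution with $f_j$ has norm at most $1-c\ell^{-5}$ on these functions. Therefore, for large $k$,

$$
f_1*\cdots*f_r(R)=1+\Big(\prod_j\lambda_j\Big)\det R+O\big(e^{-L_k^{3/4}}\big),\qquad\lambda_j=\int f_j(R)\det R\,dR .
\tag{9}
$$

The left side is at least $e^{-6\beta\ell}$, so the relative error is $O(\delta_k)$ with $\delta_k=e^{-\sqrt{L_k}}$. Using also the exact symmetry under reversal, we obtain

$$
Z(R\sigma)=Z(\sigma)\,e^{O(\delta_k)},\qquad G_O(R\sigma)=\det R\;G_O(\sigma)+O(\delta_k)
\tag{10}
$$

for all $R\in O(3)$, where $Z$ is the partition function of $A_k$. The same holds if the boundary triple is placed just below the first wire.

Since $L_k^3\delta_{k-1}\to0$, integrating out all children leaves the comb with an $O(3)$-invariant weight, up to a factor $1+o(1)$. Consider any link of the comb, and condition on the comb spins below it modulo $O(3)$.

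Let $s_1\ge s_2\ge s_3$ be the singular values of $\sigma'\sigma^T$. The maxima of ${\rm tr}\,R\sigma'\sigma^T$ on the two components of $O(3)$ are $s_1+s_2\pm s_3$. Hence the odds of a *wall*, meaning opposite signs of the determinant across the link, are

$$
\exp\big(-2\beta Ks_3+O(\ln K)\big).
\tag{11}
$$

Between rigid triads, $s_3=1+o(1)$.

For (a), let $\sigma'$ be the lower triple of the first wire, and put $F_k(\sigma)=\langle{\rm sgn}\det\sigma'\rangle$. By (6), Lemma 1(a) and uniform convexity, $\sigma'$ is with probability $1-o(1)$ within $O(\ell^{-3/2})$ of one fixed, nearly orthonormal $O(3)$ orbit.

The expectation of $O$ given $\sigma'$ has Lipschitz constant $O(\ell)$. By (10) it therefore equals a constant times ${\rm sgn}\det\sigma'$, up to $o(1)$. Equation (11) gives the claim about $F_k$, and $\sigma=I$ identifies the constant.

For (b), all wires of the chain are regular and rigid with probability $1-o(1)$. Then $|\lambda_j|\le1-e^{-2\beta\ell(1+o(1))}$ on the links between them, while $r=2^{\ell(1-o(1))}$. So $\prod\lambda_j\to0$ if $2\beta<\ln2$. The weight of the spins below the chain is even under reversal and $O$ is odd, so (9) gives $G_O\to0$.

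For a spin at $D=0$, the vector $G$ satisfies $G(R\sigma)=RG(\sigma)$ exactly. Averaging (10) over $SO(3)$ gives $G=O(\delta_k)$.

For (c), follow the route from the latch of generation $j$ to the boundary of $A_k$. It meets at most $4L_i$ wires of generation $i$. By the Borel-Cantelli lemma, all its triads are regular once $j$ is large.

By (6) and (11), the probability of a nonrigid triad or a wall on the route is at most
$$\sum_{i\ge j}\Big(4L_i\,e^{-2\beta\ell_i(1+o(1))}+Ce^{-ci}\Big).$$
This tends to zero with $j$ when $2\beta>\ln2$. The mechanism is that of Ising order on a tree with growing couplings [16]. Conditioning on latch $j$ and using (a) gives $m_O^{(k)}=m_O^{(j)}+o(1)$, uniformly in $k>j$.

Finally, take the collinear sites $(0,1),(1,1),(2,1)$ in a rung plane of a regular wire of large generation $j$. When the wire is rigid, their chirality is $\pm\det\sigma/\sqrt2+o(1)$, with a sign fixed by the disorder. The same route estimate gives $|m_O|=1/\sqrt2+o(1)$. For each $j$ such sites have positive density, so $q_\chi>0$. ∎

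The last ingredient converts these equilibrium statements into dynamical ones. It is a version of the entropy-production method [17].

**Lemma 5.** *Take disjoint, mutually uncoupled sets $A$ of at most $a$ sites each. Let $\nu_s$ be the law after $s$ sweeps, from any initial law. Let $g_{A,s}^2$ be the density of its marginal on $\bar A$, the set $A$ with its coupled neighbors, relative to the Gibbs marginal. Then*

$$
\sum_{s\ge1}\sum_A{\cal E}_A(g_{A,s})\le CaN .
\tag{12}
$$

*For any $|\phi|\le1$ depending on $\bar A$,*

$$
|\nu_s(\phi)-\nu_s(\langle\phi\rangle_A)|\le4\sqrt{\tau(A)\,{\cal E}_A(g_{A,s})}.
\tag{13}
$$

*Proof.* The total coupling strength is $O(N)$, so $\nu_1$ has density at most $e^{CN}$ with respect to the Gibbs measure. Its relative entropy is thus at most $CN$, and no update increases it.

Write $g=g_{A,s}$. After a sweep the odd spins are in conditional equilibrium, so $g$ does not depend on the odd spins of $A$. Perform the next even half-sweep one set $A$ at a time. Updating other sets does not change the marginal on $\bar A$.

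The entropy lost in updating $A$ equals the relative entropy between the laws before and after that update. Projecting onto $\bar A$ bounds it below by the mean conditional entropy of $g^2$ over the even spins of $A$. Since ${\rm Ent}(g^2)\ge{\rm Var}(g)$, this is at least $\langle(g-\langle g\rangle_i)^2\rangle$ for each even $i\in A$. Summing gives (12).

The difference in (13) equals $\langle(g^2-\langle g\rangle_A^2)(\phi-\langle\phi\rangle_A)\rangle$. The Cauchy-Schwarz inequality bounds it by $4\langle{\rm Var}_A\,g\rangle^{1/2}$. ∎

*Proof of Theorem 1.* Let $O$ be a spin component or a chirality at a uniformly chosen site.

In the cases of Lemma 4(b), restart the dynamics at $t_w$ and apply Lemma 5 to the sets $A_k$, with $k$ fixed. As $v\to\infty$, the time average in (5) is bounded, uniformly in $t_w$, by a constant times the average of $\sup|G_O|$ plus the fraction of sites not covered. Letting $k\to\infty$ proves (5).

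Now let $T<T_{\rm CG}$, and put $X=T\ln u$, $Y=T\ln v$. For the blocks containing the chosen site, the numbers $\log_\Omega\Delta_k-k$ are independent and asymptotically uniform on $[0,1)$. Discard the site if some $\Delta_k/X$ or $\Delta_k/Y$ lies in $[1-10\varepsilon,1+10\varepsilon]$. This removes a fraction $O(\varepsilon)+o(1)$ of the sites.

Below, $\approx$ means that the absolute difference tends to zero on average over sites, disorder and the time bins. Three facts hold on the scale $X$, and likewise on the scale $Y$.

*Equilibration.* If $\Delta_{k-1}<X$, then $\tau(A_k)\le u^{1-10\varepsilon+o(1)}$ by Lemma 3, and $L_k=u^{o(1)}$. By Lemma 5, at times in $[u,2u)$ an observable on $\bar A_k$ may be replaced by its conditional Gibbs average. This holds from any initial law.

*Entry into a well.* Apply (12) to the latches of generation $k$, and use the second inequality in (7), where $e^{Cz}=L_k^{o(1)}$. On average over latches and over any bin $[u',2u')$ with $u'\ge L_k^4$, the probability of $E>\varepsilon\Delta_k$ is $o(1)$.

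*Freezing.* If $\Delta_k>X$, a regular latch with $E\le\varepsilon\Delta_k$ keeps its sign $\eta={\rm sgn}\det\sigma$ for $2u$ sweeps with probability $1-o(1)$, by Lemma 2. During this time $F_k=\eta+o(1)$.

Only a bounded number of generations enter the two cases that follow.

*Case 1: no $\Delta_k$ lies in $(X,Y]$.* Let $k$ be the first generation with $\Delta_k>Y$. Then $\Delta_{k-1}<\min(X,Y)$. Use equilibration from time $t_w$, then entry into a well and freezing, and finally equilibration at time $t_w$:
$$
\mathbb E\,O(t_w)O(t_w+t)\approx m_O\,\mathbb E\,O(t_w)F_k(t_w+t)\approx m_O\,\mathbb E\,O(t_w)\eta(t_w)\approx m_O^2 .
$$

*Case 2: some $\Delta_k$ lies in $(X,Y]$.* Take the first such $k$. Equilibration of the parent set $A_{k+1}$ on the scale $Y$ gives
$$\mathbb E\,O(t_w)O(t_w+t)\approx\mathbb E\,\big(V\,m_O\,O(t_w)\big).$$
Here $V$ is the conditional expectation of $F_{k+1}(t_w+t)$ given the configuration at $t_w$. It satisfies $|V|\le1$ and is the same for all sites of the parent block. It therefore suffices to show that the average of $m_OO(t_w)$ over the relevant sites of that block has vanishing second moment.

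Split the pairs of children into matchings, and apply Lemma 5 to the unions $A_k\cup A_k'$. The two sets are conditionally independent, so the union has the larger of their two Poincaré constants.

Choose a time $s\in[L_k^4,2L_k^4)$ at which all but a vanishing fraction of the latches are in a well. Equilibration and freezing on the scale $X$ give
$$\mathbb E\,O(t_w)O'(t_w)\approx m_Om_{O'}\,\mathbb E\,\eta(s)\eta'(s).$$

The variable $\eta(s)$ depends only on initial spins and random numbers within distance $2s$ of its latch. The parent has side $L_k^5$ cells, so $\eta(s)$ and $\eta'(s)$ are independent for all but a vanishing fraction of pairs. Each has mean zero by reversal symmetry. Hence Case 2 contributes nothing.

Case 1 has probability $\Phi(u,v)+o(1)$. By Lemma 4(c), $m_O$ is approximated by a function of finitely many generations, so it is asymptotically independent of which case occurs. Letting $\varepsilon\to0$ gives (4), with $q$ the average of $m_O^2$. Lemma 4(c) gives $q_\chi>0$. ∎

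We now turn to the anisotropic case.

**Theorem 2.** *Let $D>0$. For $T>T_{\rm CG}$ the aging of both $C_s$ and $C_\chi$ is interrupted. For $T<T_{\rm CG}$ both age with the same function $\Phi$, with plateaus $q_s>0$ and $q_\chi>0$.*

*Proof.* The preceding argument applies to $D>0$ and to spin components. Only $q_s>0$ remains to be shown.

In a regular wire of large generation, let ${\bf S}_1,{\bf S}_2,{\bf S}_3$ be the spins at $(1,0),(1,1),(2,1)$ of a rung plane. By the route estimate, their triple product has limiting expectation $\pm\frac12+o(1)$, for all admissible anisotropies.

Fix all disorder except $D_{12}$ and $D_{23}$. Let $\langle\cdot\rangle_0$ be a subsequential limit, as $k\to\infty$, of the law of these spins at $D_{12}=D_{23}=0$. The limiting expectation of ${\bf S}_2$ is a positive multiple of
$$\big\langle{\bf S}_2\exp\beta({\bf S}_1\cdot D_{12}{\bf S}_2+{\bf S}_2\cdot D_{23}{\bf S}_3)\big\rangle_0 ,$$
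which is analytic in the two matrices.

Suppose it vanishes on a set of positive measure. Then it vanishes identically. Its mixed second derivative at zero gives $\langle S_2^\kappa\,Q^{\mu\lambda}Q'^{\lambda'\nu}\rangle_0=0$ for all indices. Here $Q$ and $Q'$ are the symmetric traceless parts of ${\bf S}_1{\bf S}_2^T$ and ${\bf S}_2{\bf S}_3^T$. Direct multiplication shows that
$$\epsilon_{\kappa\mu\nu}\,S_2^\kappa\,(QQ')^{\mu\nu}=\tfrac14\,{\bf S}_2\cdot({\bf S}_1\times{\bf S}_3).$$
The triple product would therefore have mean zero, a contradiction. Hence the limiting expectation of ${\bf S}_2$ is nonzero on a positive density of sites, and $q_s>0$. ∎

In summary, dynamical spin-chirality separation has been proved, in the thermodynamic limit and at fixed positive temperature, for a nearest-neighbor Heisenberg spin glass with independent symmetric couplings. Below $T_{\rm CG}=2/\ln2$ the chirality superages with the function (3), while the aging of the spin is interrupted. Any $D>0$ makes the spin age with that same function. The behavior reported in [3] can thus occur without finite-size rotations. Whether it occurs for identically distributed Gaussian couplings remains open.

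---

[1] J.-P. Bouchaud, L. F. Cugliandolo, J. Kurchan and M. Mézard, cond-mat/9702070.

[2] J. Villain, J. Phys. C **10**, 4793 (1977); H. Kawamura, Phys. Rev. Lett. **68**, 3785 (1992), and arXiv:0907.4218.

[3] H. Kawamura, Phys. Rev. Lett. **80**, 5421 (1998), cond-mat/9805117.

[4] F. Matsubara, T. Shirakura and S. Endoh, cond-mat/0011218.

[5] L. Berthier and A. P. Young, Phys. Rev. B **69**, 184423 (2004), cond-mat/0312327.

[6] L. A. Fernández *et al.*, arXiv:0905.0322.

[7] T. Ogawa, K. Uematsu and H. Kawamura, arXiv:1912.02502.

[8] V. Gayrard and O. Gün, arXiv:1501.02986.

[9] Y. R. Pei, arXiv:2609.38220.

[10] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 (1988).

[11] R. G. Palmer, D. L. Stein, E. Abrahams and P. W. Anderson, Phys. Rev. Lett. **53**, 958 (1984); J.-P. Bouchaud and D. S. Dean, cond-mat/9410022.

[12] J. Kurchan, cond-mat/0110628.

[13] C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989); J. C. Slonczewski, Phys. Rev. Lett. **67**, 3172 (1991).

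[14] R. Holley and D. Stroock, Commun. Math. Phys. **115**, 553 (1988).

[15] N. Berger, C. Kenyon, E. Mossel and Y. Peres, Probab. Theory Relat. Fields **131**, 311 (2005).

[16] R. Lyons, Commun. Math. Phys. **125**, 337 (1989).

[17] R. Holley, Commun. Math. Phys. **23**, 87 (1971); M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).
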